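\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Uniqueness by renormalization]{A short proof of the uniqueness
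theorem for classical semiconjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poggi-Corradini characterized Pommerenke's semiconjugation for a
self-map of the disk by its action on grand orbits, by its univalence
and covering properties, and by its maximality for the hyperbolic
metric. We derive this theorem directly from the Schwarz--Pick lemma
and the theorems of Vitali and Rouch\'e, by renormalizing an arbitrary
solution along an orbit. The method also gives the companion theorem
for maps of zero step.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\phi$ be an analytic map of the unit disk $\D$ into itself which
has no fixed point and is not an automorphism, and let $\phi_n$ denote
its iterates. A semiconjugation carries $\phi$ to an automorphism,
whose dynamics is explicit. There are many semiconjugations, and the
main theorem of Poggi-Corradini's paper \cite{PC} tells how to
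recognize the classical one among them. The purpose of this note is to
give a short and complete proof of that theorem, which is
Theorem~\ref{thm:main} below.

\subsection{Types of self-maps}
By the Denjoy--Wolff theorem and Julia's lemma, we may pass to the
upper half-plane $\Hh$ and assume that
\begin{equation}\label{eq:phi}
\phi(z)=Az+p(z),\qquad A\ge 1,\quad \ima p>0,
\end{equation}
where $p(z)/z\to0$ as $z\to\infty$ non-tangentially. The map is
{\sf hyperbolic} if $A>1$ and {\sf parabolic} if $A=1$.

Let $\rho$ be the distance of the metric $|dz|/\ima z$, and let
$\De(a,r)$ be the open $\rho$-disk with center $a$ and radius $r$.
Note that
\begin{equation}\label{eq:height}
\rho(z,w)\ge|\log(\ima w/\ima z)|.
\end{equation}
Fix an orbit $z_n=\phi_n(z_0)=x_n+iy_n$. Its steps $\rho(z_n,z_{n+1})$
are non-increasing. We say that $\phi$ has {\sf zero step} if they tend
to $0$, and {\sf non-zero step} otherwise. By (\ref{eq:height}),
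hyperbolic maps have non-zero step. Except in Section~\ref{sec:zero},
we assume that $\phi$ has non-zero step.

We write $\tau^n$, $n\in\Z$, for the iterates of an automorphism
$\tau$. If $\tau\in\Aut(\Hh)$ is not {\sf elliptic}, that is, if it
fixes no point of $\Hh$, then it is conjugate to one of the
{\sf standard forms} $z\mapsto Tz$ with $T>1$, or $z\mapsto z\pm1$.

\subsection{The classical semiconjugation}
Put $\ga_n(z)=(z-x_n)/y_n$ and $g_n=\ga_n\circ\phi_n$.

\begin{theoremA}[Theorem 1 of \cite{Pom}]
The maps $g_n$ converge locally uniformly to a non-constant analytic
map $g:\Hh\to\Hh$ with $g(z_0)=i$. The maps
$\ga_n\circ\ga_{n+1}^{-1}$ converge to $\alpha(z)=Az+b$, where
$b\in\R$, and $b\neq0$ if $A=1$. Moreover,
$g\circ\phi=\alpha\circ g$.
\end{theoremA}

This theorem defines the objects in the statement of the main result.
We nevertheless include a short proof in Section~\ref{sec:exist}. Its
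second assertion means that
\begin{equation}\label{eq:ratios}
\frac{y_{n+1}}{y_n}\to A,\qquad \frac{x_{n+1}-x_n}{y_n}\to b.
\end{equation}
When $A=1$ we assume, as in \cite{PC}, that $b>0$, or equivalently that
$x_n\to+\infty$. The reflection $z\mapsto-\bar z$ takes care of the
other sign. Set
\[
\beta(z)=z-\frac{b}{A-1}\quad\text{if }A>1,\qquad
\beta(z)=bz\quad\text{if }A=1.
\]
Then $\beta^{-1}\circ\alpha\circ\beta$ is $z\mapsto Az$ or
$z\mapsto z+1$, respectively.

\subsection{The functional equation}
Following \cite{PC}, we denote by $\cF(\phi)$ the set of pairs
$(\sigma,\tau)$, with $\sigma:\Hh\to\Hh$ analytic and non-constant and
$\tau\in\Aut(\Hh)$, which solve the {\sf forward equation}
\begin{equation}\label{eq:forward}
\sigma\circ\phi=\tau\circ\sigma.
\end{equation}
The uniqueness question asks when $\sigma$ is just $g$ followed by an
automorphism.

\subsection{Earlier work on uniqueness}
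For $A>1$ and $\tau(z)=Az$, the solution is unique up to a positive
factor; see Proposition~2.4 of \cite{BPC}. The general answer is
Theorem~3.2 of \cite{PC}. Its proof starts from Lemma~2 and Theorem~3
of \cite{Pom} and from known results on the behavior of $g$ in sectors.
It enlarges the region of univalence by induction, and factors $\sigma$
through $g$ by patching inverse branches. It then classifies the maps
that intertwine two automorphisms, using Lindel\"of's theorem and the
conformal types of the quotient surfaces.

The usual approach today is the theory of models, due to Cowen
\cite{Cow} and developed by Arosio and Bracci \cite{AB}; see the book
\cite{Aba} and the summary in Section~2 of \cite{CDG}. It rests on an
absorbing domain of univalence, an abstract Riemann surface, and
uniformization. Arosio \cite{Aro} proved the factorization without any
univalence assumption, on a large class of complex manifolds, by means
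of normal families and direct limits; see also \cite{AAG}.

The proof below uses none of these results. The factor map is the limit
of the explicit sequence $\tau^{-n}\circ\sigma\circ\ga_n^{-1}$, whose
convergence follows from a single inequality. The case $\sigma=g$ gives
all the univalence and covering properties of $g$, with no induction.
We then check directly that the factor map is bijective, so there are
no intertwining maps to classify and no quotient surfaces to compare.

Several ingredients are borrowed. The limit for $\sigma=g$ is Lemma~2
of \cite{Pom}, and the device of identifying such a limit on the image
of $g$ is used in \cite{Aro}, \cite{AAG} and Lemma~7.3 of \cite{PC}.
Proving univalence by first bounding the difference of two indices is
Pommerenke's idea, also followed in \cite{PC}. The treatment of
condition (d) by the equality case of the Schwarz--Pick lemma is that
of \cite{PC}.

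\section{Properties of the classical semiconjugation}\label{sec:prop}

\subsection{Renormalizing a solution}

\begin{proposition}\label{prop:factor}
For every $(\sigma,\tau)\in\cF(\phi)$, the maps
$F_n=\tau^{-n}\circ\sigma\circ\ga_n^{-1}$ converge locally uniformly to
an analytic map $F:\Hh\to\Hh$, and
\begin{equation}\label{eq:factor}
\sigma=F\circ g,\qquad F\circ\alpha=\tau\circ F.
\end{equation}
In particular, $G_n=\alpha^{-n}\circ g\circ\ga_n^{-1}$ tends to the
identity.
\end{proposition}

\begin{proof}
By (\ref{eq:forward}) we have $F_n\circ g_n=\sigma$. So, by the
Schwarz--Pick lemma,
\[
\rho\bigl(F_n(g(z)),\sigma(z)\bigr)\le\rho\bigl(g(z),g_n(z)\bigr)\to0.
\]
Thus $F_n$ converges pointwise on the open set $g(\Hh)$, with limits in
$\Hh$. Vitali's theorem gives the map $F$, and $F\circ g=\sigma$. Next,
$F\circ\alpha\circ g=\sigma\circ\phi=\tau\circ F\circ g$, so
$F\circ\alpha=\tau\circ F$ by the identity theorem. Likewise, if
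$\sigma=g$, then $F\circ g=g$ forces $F=\Id$.
\end{proof}

As a consequence, every solution satisfies the maximality inequality
\begin{equation}\label{eq:max}
\rho(\sigma(z),\sigma(w))\le\rho(g(z),g(w)),\qquad z,w\in\Hh.
\end{equation}

\subsection{Univalence and covering}
Given sequences $r_k,M_k\uparrow\infty$, consider the set
\begin{equation}\label{eq:U}
U=\bigcup_{k\ge1}\ \bigcup_{n\ge M_k}\De(z_n,r_k),
\end{equation}
and note that $\De(z_n,r)=\ga_n^{-1}(\De(i,r))$. Every orbit of $\phi$
eventually stays in $U$, because $\rho(\phi_n(z),z_n)\le\rho(z,z_0)$.

A subset of $\Hh$ has an {\sf inner tangent} at $\infty$ if, for each
$\delta>0$, it contains all points of large modulus in the sector
$\{\delta<\Arg z<\pi-\delta\}$. It has a {\sf lateral tangent} at
$+\infty$ if, for each $\delta>0$, it contains a half-strip
$\{\rea z>t,\ \delta<\ima z<1/\delta\}$. A map $f$ is {\sf isogonal} if
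$f(z)\to\infty$ and $\Arg(f(z)/z)\to0$ as $z\to\infty$
non-tangentially.

\begin{definition}\label{def:uc}
An analytic map $f:\Hh\to\Hh$ has the {\sf univalence and covering
properties} if it is univalent on some set $U$ of the form (\ref{eq:U})
for which the following holds.
\begin{enumerate}
\item[(i)] If $A>1$, then $U$ and $f(U)$ have inner tangents at
$\infty$, and $f$ is isogonal.
\item[(ii)] If $A=1$, then $f(U)$ has a lateral tangent at $+\infty$.
\end{enumerate}
\end{definition}

These properties pass from $f$ to $cf+d$ whenever $c>0$ and $d\in\R$.

\begin{lemma}\label{lem:uc}
The map $g$ has the univalence and covering properties. Also, for each
compact set $K\subset\Hh$,
\begin{equation}\label{eq:cover}
\ga_n^{-1}(K)\subset U\quad\text{and}\quad\alpha^n(K)\subset g(U)
\qquad\text{for all large }n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r>0$. Since $G_n\to\Id$, for large $n$ the map $G_n$ sends
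$\De(i,r)$ into $\De(i,r+1)$ and, by Rouch\'e's theorem, takes each
value in $\De(i,r+1)$ exactly once in $\De(i,r+2)$. As
$g=\alpha^n\circ G_n\circ\ga_n$, it follows that for large $n$
\begin{equation}\label{eq:local}
\begin{gathered}
g\text{ is univalent on }\De(z_n,r),\\
\alpha^n(\De(i,r))\subset g(\De(z_n,r+2)).
\end{gathered}
\end{equation}
Hence (\ref{eq:cover}) holds for every set of the form (\ref{eq:U}).

\emph{Univalence.} Let $s=\rho(z_0,z_1)$, so that
$\rho(z_n,z_m)\le s|n-m|$. Since $g(z_n)=\alpha^n(i)\to\infty$ and
$\alpha$ is an isometry, for each $k\ge1$ there is $N_k$ such that
\[
\rho(g(z_n),g(z_m))<2k\quad\Longrightarrow\quad|n-m|\le N_k.
\]
Take $r_k=k$, and use (\ref{eq:local}) to choose $M_k\uparrow\infty$ so
that $g$ is univalent on $\De(z_n,k+sN_k)$ for $n\ge M_k$. Suppose that
$z,w\in U$ and $g(z)=g(w)$. Exchanging $z$ and $w$ if necessary, we
have $z\in\De(z_n,k)$ with $n\ge M_k$, and $w\in\De(z_m,l)$ with
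$l\le k$. By the Schwarz--Pick lemma $\rho(g(z_n),g(z_m))<2k$, so
$|n-m|\le N_k$. Thus both points lie in $\De(z_n,k+sN_k)$, and $z=w$.

\emph{Covering.} If $A=1$, apply (\ref{eq:cover}) to the rectangle
$\{0\le\rea z\le b,\ \delta\le\ima z\le1/\delta\}$ to obtain (ii).

Let $A>1$ and $q=b/(A-1)$, so that $\alpha^n(z)+q=A^n(z+q)$. Applying
(\ref{eq:cover}) to the set
$\{1\le|z+q|\le A,\ \delta\le\Arg(z+q)\le\pi-\delta\}$ shows that
$g(U)+q$, and hence $g(U)$, has an inner tangent.

Next, $y_n\uparrow\infty$ and $(x_{n+1}-x_n)/(y_{n+1}-y_n)\to q$ by
(\ref{eq:ratios}), so $x_n/y_n\to q$ by the Stolz--Ces\`aro theorem.
Let $z\to\infty$ in a sector $\{\delta<\Arg z<\pi-\delta\}$, and define
$n$ by $y_n\le\ima z<y_{n+1}$. Then $n\to\infty$, while $z/y_n$ and
$\ga_n(z)=z/y_n-q+o(1)$ stay in a compact subset of $\Hh$. So
eventually $z\in U$ by (\ref{eq:cover}), and $U$ has an inner tangent.
Finally,
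\[
A^{-n}g(z)=G_n(\ga_n(z))+q-A^{-n}q=z/y_n+o(1),
\]
which shows that $g$ is isogonal.
\end{proof}

\subsection{Grand orbits and canonical solutions}
Two points $z,w$ lie in the same {\sf grand orbit} of $\phi$ if
$\phi_n(z)=\phi_m(w)$ for some $n,m\ge0$. The grand orbits of an
automorphism $\tau$ are the sets $\{\tau^n(u):n\in\Z\}$. By
(\ref{eq:forward}), a solution $\sigma$ induces a map from the grand
orbits of $\phi$ to those of $\tau$.

\begin{definition}[\cite{PC}]
The solution $\sigma$ is {\sf canonical} if the induced map is
bijective.
\end{definition}

\begin{proposition}\label{prop:canon}
The map $g$ is canonical.
\end{proposition}

\begin{proof}
By (\ref{eq:cover}), $g(\Hh)$ meets every grand orbit of $\alpha$. If
$g(w)=\alpha^j(g(z))$ with $j\ge0$, then $g$ takes the same value at
$\phi_n(w)$ and $\phi_{n+j}(z)$. For large $n$ these points lie in $U$,
so they coincide.
\end{proof}

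\section{Main result}\label{sec:main}

\begin{theorem}[Theorem 3.2 of \cite{PC}]\label{thm:main}
Let $\phi$ be as in (\ref{eq:phi}), with non-zero step, and let
$g,\alpha,\beta$ be as above. Let $(\sigma,\tau)\in\cF(\phi)$ with
$\tau$ not elliptic, and choose $\tilde\beta\in\Aut(\Hh)$ so that
$\tilde\tau=\tilde\beta^{-1}\circ\tau\circ\tilde\beta$ is in standard
form. Put $\tilde\sigma=\tilde\beta^{-1}\circ\sigma$. The following
conditions are equivalent.
\begin{enumerate}
\item[(a)] If $A>1$, then $\tilde\tau(z)=Az$ and
$\tilde\sigma=c\,(\beta^{-1}\circ g)$ for some $c>0$. If $A=1$, then
$\tilde\tau(z)=z+1$ and $\tilde\sigma=\beta^{-1}\circ g+d$ for some
$d\in\R$.
\item[(b)] The solution $\sigma$ is canonical.
\item[(c)] The map $\tilde\sigma$ has the univalence and covering
properties.
\item[(d)] For some $z,w\in\Hh$ we have
$\rho(\sigma(z),\sigma(w))=\rho(g(z),g(w))\ne0$.
\item[(e)] The map $F=\lim\tau^{-n}\circ\sigma\circ\ga_n^{-1}$ is an
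automorphism of $\Hh$.
\end{enumerate}
\end{theorem}

\begin{remark}
Conditions (a)--(d) are those of \cite{PC}, where (c) refers to the
list of properties of $g$ in Lemma~2.2 of that paper. That list
consists of Definition~\ref{def:uc} and the convergence $G_n\to\Id$,
whose counterpart for $\sigma$ is our extra condition (e). When we
assume (c) below, we use only univalence on $U$ and the tangent of
$\tilde\sigma(U)$. So the theorem holds whether or not the other items
of the list are counted as part of (c).
\end{remark}

\section{Canonical semiconjugations in the non-zero-step case}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $(\sigma,\tau)$ by $(\tilde\sigma,\tilde\tau)$ changes none
of the conditions, so we assume that $\tilde\beta=\Id$.

(d)$\Leftrightarrow$(e). Since $\sigma=F\circ g$, this is the equality
case of the Schwarz--Pick lemma.

(e)$\Rightarrow$(a). The automorphism $M=F\circ\beta$ conjugates
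$z\mapsto Az$ (if $A>1$) or $z\mapsto z+1$ (if $A=1$) to $\tau$. The
forward orbits of all standard forms tend to $\infty$, so $M$ fixes
$\infty$. That is, $M(z)=cz+d$ with $c>0$ and $d\in\R$. Then
$\tau(z)=Az+(1-A)d$ if $A>1$, and $\tau(z)=z+c$ if $A=1$. As $\tau$ is
in standard form, $d=0$ in the first case and $c=1$ in the second.
Since $\sigma=M\circ\beta^{-1}\circ g$, this is (a).

(a)$\Rightarrow$(b) and (a)$\Rightarrow$(c). These follow from
Proposition~\ref{prop:canon} and Lemma~\ref{lem:uc}.

It remains to show that $F$ is bijective if either (b) or (c) holds.

\emph{$F$ is one-to-one.} Let $F(u)=F(v)$. By (\ref{eq:factor}) we may
replace $u,v$ by $\alpha^n(u),\alpha^n(v)$. So by (\ref{eq:cover}) we
may assume that $u=g(z)$ and $v=g(w)$, and then $\sigma(z)=\sigma(w)$.
It suffices to find $n$ with $\phi_n(z)=\phi_n(w)$, since applying $g$
then gives $\alpha^n(u)=\alpha^n(v)$.

Under (b), we have $\phi_n(z)=\phi_m(w)$ for some $n,m$. Hence
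$\tau^n(\sigma(z))=\tau^m(\sigma(z))$, and $n=m$ because $\tau$ has no
periodic points. Under (c), the points $\phi_n(z)$ and $\phi_n(w)$ have
the same image under $\sigma$, and for large $n$ they lie in the set
$U$ where $\sigma$ is univalent. So they coincide.

\emph{$F$ is onto.} By (\ref{eq:factor}), the set $\Om=F(\Hh)$ contains
$\sigma(\Hh)$ and satisfies $\tau(\Om)=\Om$. So it suffices to show
that $\sigma(\Hh)$ meets every grand orbit of $\tau$. Under (b), this
is part of the hypothesis.

Assume (c). A set with an inner tangent meets every grand orbit of
$z\mapsto Tz$, and a set with a lateral tangent meets every grand orbit
of $z\mapsto z\pm1$. So we only have to show that $\tau$ is a dilation
if $A>1$ and a translation if $A=1$. For any analytic $f:\Hh\to\Hh$ and
any $t\in\R$, (\ref{eq:height}) and the Schwarz--Pick lemma give
\begin{equation}\label{eq:slow}
\left|\log\frac{\ima f(iy+t)}{\ima f(iy)}\right|\le\rho(iy,iy+t)\to0
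\qquad(y\to+\infty).
\end{equation}
If $A=1$ and $\tau(z)=Tz$, then $F(z+b)=TF(z)$, contrary to
(\ref{eq:slow}). If $A>1$ and $\tau(z)=z\pm1$, then $\Om=\Om+1$ has an
inner tangent, so it contains a half-plane $\Hh+iR$. As $F$ is
one-to-one, $f(z)=F^{-1}(z+iR)$ maps $\Hh$ analytically into $\Hh$, and
$f(z\pm1)=Af(z)+b$. This again contradicts (\ref{eq:slow}).
\end{proof}

\section{Maps of zero step}\label{sec:zero}

The main theorem is now proved. Here we show that the method also gives
its companion in \cite{PC}. Let $\phi$ have zero step, and put
$\mu_n(z)=(z-z_n)/(z_{n+1}-z_n)$ and $h_n=\mu_n\circ\phi_n$. The
classical semiconjugation is now defined by the following result, which
is all that we take from \cite{BP}.

\begin{theoremB}[Theorem 1 of \cite{BP}]
The maps $h_n$ converge locally uniformly to an analytic function
$h:\Hh\to\C$ with $h(z_0)=0$ and $h\circ\phi=h+1$.
\end{theoremB}

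Let $\cP(\phi)$ be the set of solutions $(\sigma,\tau)$ of
(\ref{eq:forward}) with $\sigma:\Hh\to\C$ analytic and non-constant and
$\tau\in\Aut(\C)$. The standard forms are now $z\mapsto z+1$ and
$z\mapsto az$ with $a\ne0$. The {\sf univalence and covering
properties} of a function $f$ now mean that $f$ is univalent on a set
\begin{equation}\label{eq:U0}
U=\bigcup_{k\ge1}\ \bigcup_{n\ge M_k}\mu_n^{-1}(r_k\D)\subset\Hh,
\qquad r_k,M_k\uparrow\infty,
\end{equation}
and that, for each $R$, $f(U)$ contains a half-strip
$\{\rea z>t,\ |\ima z|<R\}$. Every orbit eventually stays in such a set
$U$, because $\mu_n(\phi_n(z))=h_n(z)$ is bounded.

The affine map $\mu_n\circ\mu_{n+1}^{-1}$ sends $0$ to $1$ and $1$ to
$h_n(z_2)$, which tends to $2$. Hence, locally uniformly,
\begin{equation}\label{eq:mu}
\mu_n\circ\mu_{n+j}^{-1}(z)\to z+j\qquad\text{for each }j\in\Z.
\end{equation}

\begin{proposition}\label{prop:factor0}
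For every $(\sigma,\tau)\in\cP(\phi)$, the maps
$F_n=\tau^{-n}\circ\sigma\circ\mu_n^{-1}$ are eventually defined on
each compact subset of $\C$, and converge locally uniformly to an
entire function $F$ with $\sigma=F\circ h$ and $F(z+1)=\tau(F(z))$. In
particular, $H_n=h\circ\mu_n^{-1}-n$ tends to the identity.
\end{proposition}

\begin{proof}
The increasing union $W=\bigcup_{k\ge0}(h(\Hh)-k)$ is a domain with
$W+1=W$. If $W\ne\C$, it omits infinitely many points, so it carries a
hyperbolic distance $\rho_W$. Since $h(z_n)=n$, we would have
\[
0<\rho_W(0,1)=\rho_W(h(z_n),h(z_{n+1}))\le\rho(z_n,z_{n+1})\to0.
\]
Thus $W=\C$.

Given $u\in\C$, write $u=h(w)-k$, and take a closed disk $L\subset\Hh$
about $w$ with $h-k\ne u$ on $\partial L$. By (\ref{eq:mu}),
$\mu_n\circ\phi_{n-k}\to h-k$. By Rouch\'e's theorem, a fixed
neighborhood $V$ of $u$ lies in $\mu_n(\phi_{n-k}(L))$ for all large
$n$. Then $F_n$ is defined on $V$, and
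$F_n(V)\subset\tau^{-k}(\sigma(L))$ because
$F_n\circ\mu_n\circ\phi_{n-k}=\tau^{-k}\circ\sigma$. So Montel's
theorem applies. Since $F_n\circ h_n=\sigma$, every subsequential limit
$F$ satisfies $F\circ h=\sigma$, and this determines $F$. The remaining
assertions follow from the identity theorem, as in
Proposition~\ref{prop:factor}.
\end{proof}

\begin{lemma}\label{lem:uc0}
The function $h$ has the univalence and covering properties, and is
canonical.
\end{lemma}

\begin{proof}
Take $r_k=k$. Choose $M_k\uparrow\infty$ so that, for $n\ge M_k$, the
map $H_n$ is defined and univalent on $(3k+3)\D$, and
\[
|H_n(v)-v|<1,\qquad|\mu_n\circ\mu_{n+j}^{-1}(v)-v-j|<1
\]
whenever $|v|<k$ and $|j|\le2k+2$. Suppose that $z,w\in U$ and
$h(z)=h(w)$. We may assume that $z=\mu_n^{-1}(u)$ and
$w=\mu_m^{-1}(v)$, where $|u|<k$, $|v|<l\le k$, $n\ge M_k$ and
$m\ge M_l$. Then $|m-n|=|H_n(u)-H_m(v)|<2k+2$, so $|\mu_n(w)|<3k+3$.
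Since $H_n(u)=H_n(\mu_n(w))$, we get $z=w$.

By Rouch\'e's theorem, each compact set $K\subset\C$ satisfies
$K+n\subset h(U)$ for all large $n$. Taking rectangles for $K$ gives
the half-strips. The proof of Proposition~\ref{prop:canon} now applies
to $h$ without change.
\end{proof}

\begin{theorem}[Theorem 7.6 of \cite{PC}]\label{thm:zero}
Let $(\sigma,\tau)\in\cP(\phi)$, and choose $\tilde\beta\in\Aut(\C)$ so
that $\tilde\beta^{-1}\circ\tau\circ\tilde\beta$ is in standard form.
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There are $b,c\in\C$, $b\neq0$, with $\tau(z)=z+b$ and
$\sigma=b(h+c)$. (One may then take $\tilde\beta(z)=bz$.)
\item[(b)] The solution $\sigma$ is canonical.
\item[(c)] The function $\tilde\beta^{-1}\circ\sigma$ has the
univalence and covering properties.
\end{enumerate}
\end{theorem}

A related criterion, with univalence on hyperbolic disks of fixed
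radius, is Theorem~3.1 of Contreras, D\'{\i}az-Madrigal and Pommerenke
\cite{CDP}.

\begin{proof}
Under (a), $\tilde\beta^{-1}\circ\sigma-h$ is constant, so (b) and (c)
follow from Lemma~\ref{lem:uc0}. Conversely, (a) holds as soon as the
entire function $F$ of Proposition~\ref{prop:factor0} is one-to-one,
because $F$ is then affine. Let $F(u)=F(v)$. For large $n$ we can write
$u+n=h(z)$ and $v+n=h(w)$, and then $\sigma(z)=\sigma(w)$. Under (c),
this gives $\phi_m(z)=\phi_m(w)$ for large $m$, so $u=v$.

Under (b), $z$ and $w$ lie in the same grand orbit, so $j=v-u$ is an
integer. By the open mapping theorem, for every $u'$ near $u$ there is
$v'$ near $v$ with $F(u')=F(v')$. The difference $v'-u'$ is again an
integer, hence equals $j$. So $j$ belongs to the group $\Lambda$ of
integer periods of $F$. Also $F$ is onto, since $F(\C)=\tau(F(\C))$
meets every grand orbit of $\tau$. Thus $F$ induces an analytic
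bijection $\C/\Lambda\to\C$. As $\C$ is simply connected,
$\Lambda=\{0\}$, and $u=v$.
\end{proof}

\section{Existence of the classical semiconjugation}\label{sec:exist}

We end with a proof of Theorem~A, so that Theorem~\ref{thm:main}
depends on nothing from \cite{Pom}. It is a normal families argument of
a known kind; compare \cite{Aro} and the left straightenings of
\cite{AS}.

\begin{proof}[Proof of Theorem A]
Let $f_n=\ga_n\circ\phi\circ\ga_n^{-1}$. Then
$f_n\circ g_n=g_n\circ\phi$, $g_n(z_0)=i$, and
$\rho(i,f_n(i))\le\rho(z_0,z_1)$. By Montel's theorem, every
subsequence of $(g_n,f_n)$ has a limit point $(g,\alpha)$, where $g$
and $\alpha$ map $\Hh$ analytically into $\Hh$. We have $g(z_0)=i$,
$\alpha\circ g=g\circ\phi$, and
\begin{equation}\label{eq:dist}
\rho(g(z),g(w))=\lim_{n\to\infty}\rho(\phi_n(z),\phi_n(w)),
\end{equation}
the sequence on the right being monotone. Its limit is positive at
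$(z_0,z_1)$, and is unchanged when $z,w$ are replaced by
$\phi(z),\phi(w)$. So $\alpha$ preserves the distance between the
distinct points $g(z_0)=i$ and $g(z_1)=\alpha(i)$. Hence $g$ is
non-constant and $\alpha$ is an automorphism other than the identity.

By (\ref{eq:phi}), $\ima f_n(z)\ge A\ima z$. The same then holds for
$\alpha$, so $\alpha(z)=A'z+b$ with $A'\ge A$ and $b\in\R$. In fact
$A'=A$, because as $y\to+\infty$,
\[
\log A'\le\rho\bigl(g(iy),\alpha(g(iy))\bigr)
\le\rho(iy,\phi(iy))\to\log A.
\]
In particular $b\ne0$ if $A=1$, and $g(z_n)=\alpha^n(i)\to\infty$.

Let $(\hat g,\hat\alpha)$ be another limit point. By (\ref{eq:dist})
with $w=z_0$, the functions $(\hat g-i)/(\hat g+i)$ and $(g-i)/(g+i)$
have the same modulus. So $\hat g=M\circ g$, where $M\in\Aut(\Hh)$
fixes $i$. Both $g(z_n)$ and $\hat g(z_n)$ tend to $\infty$, so $M$
also fixes $\infty$, and $M=\Id$. Therefore the whole sequence $g_n$
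converges. Finally, $\ga_n\circ\ga_{n+1}^{-1}$ is an affine map with
real coefficients which sends $i$ to $g_n(z_1)$. Since
$g_n(z_1)\to\alpha(i)$, these maps converge to $\alpha$.
\end{proof}

\end{document}
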